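\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
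\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\tr}{tr}

\title[Points of bounded height in $p$-adic Lie towers]{A power saving for points of bounded height in $p$-adic Lie towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, uniform counting, $p$-adic Lie extensions, determinant method}
\subjclass[2020]{11G50; 11F80, 11S15}

\begin{document}

\begin{abstract}
A number field of degree $d$ has at most $\exp(O(Td))$ elements of Weil height at most $T\ge1$, and this bound is attained in towers of bounded root discriminant. We prove that in the layers of a $p$-adic Lie extension with infinite inertia above $p$, the number of such elements is at most $\exp(CTd^{1-c/T})$, where $C$ and $c>0$ depend only on the tower. This determines exactly which finitely ramified $p$-adic Lie towers have subexponentially many points of bounded height. The saving passes to every number field containing a layer of the tower. The proof combines Sen's theorem with a determinant argument, which bounds the number of independent conjugates in terms of a sparse set of embeddings.
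\end{abstract}

\maketitle

\section*{Introduction}

For a number field $F$ and a real number $T\ge 1$, let $N(F,T)$ be the number of elements of $F$ whose absolute logarithmic Weil height is at most $T$. It is finite by Northcott's theorem, and Schanuel \cite{Schanuel} found its asymptotic behaviour when $F$ is fixed and $T$ grows. Much less is known when $T$ is fixed and the degree $d=[F:\Q]$ grows. The uniform estimates of Schmidt \cite{Schmidt} and of Loher and Masser \cite{LM} give
\begin{equation}\label{eq:trivial}
\log N(F,T)=O(Td).
\end{equation}
In the other direction, the geometry of numbers gives
\begin{equation}\label{eq:minkowski}
\log N(F,T)\ge \bigl(T-\tfrac12\log\rd F\bigr)d,
\end{equation}
where $\rd F$ is the root discriminant (see Lemma \ref{lem:minkowski}). So \eqref{eq:trivial} cannot be improved along an infinite class field tower. An exponential supply of small elements in such towers also underlies the disproof of the unit distance conjecture \cite{Unit}.

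We study whether \eqref{eq:trivial} can be improved in the towers cut out by $p$-adic Galois representations. Below a small threshold for the height, the answer is often known, because the tower has the Bogomolov property of \cite{BZ}: its only nonzero elements of small height are roots of unity. This holds for abelian extensions of $\Q$ \cite{AD} and for torsion fields of elliptic curves over $\Q$ \cite{Habegger}. Conti and Terracini \cite{CT} proved it for a large class of $p$-adic Lie extensions, using a theorem of Sen \cite{Sen} to obtain congruences between conjugates. Each of these congruences has a bounded modulus, so it gives no information once $T$ is large.

For arbitrary $T$, the closest work that we know is that of Harris and Yin \cite{HY} on cyclotomic fields of prime power conductor. Their main theorem counts units, and for algebraic integers they give an exponential bound. We obtain a power saving in \eqref{eq:trivial} which covers all elements of the field, and which does not require the tower to be abelian.

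Let $K$ be a number field and let $\rho\colon G_K\to\GL_g(\Z_p)$ be a continuous representation. We write $K_n$ for the field cut out by $\rho$ modulo $p^n$, and $d_n=[K_n:\Q]$. Every compact $p$-adic Lie group embeds in some $\GL_g(\Z_p)$, so every $p$-adic Lie extension of $K$ is the union of such a tower.

\begin{introthm}[Theorem \ref{thm:lie}]\label{intro:lie}
Assume that some inertia group above $p$ has infinite image under $\rho$. There are constants $C,c>0$, depending only on $\rho$, such that
\[
\log N(K_n,T)\le C\,T\,d_n^{\,1-c/T}\qquad\text{for all $n\ge1$ and $T\ge1$.}
\]
\end{introthm}

The theorem applies to every $\Z_p$-extension, to the fields $K(A[p^n])$ for every nonzero abelian variety $A$, and to every Hodge--Tate representation with a nonzero weight. It implies the same bound for points of bounded height on any projective variety (Corollary \ref{cor:varieties}). For finitely ramified representations its hypothesis is also necessary, so that there is a complete dichotomy.

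\begin{introcor}[Corollary \ref{cor:dichotomy}]\label{intro:dichotomy}
Assume that $\rho$ has infinite image and is ramified at finitely many primes. The following are equivalent:
\begin{enumerate}
\item[(i)] some inertia group above $p$ has infinite image;
\item[(ii)] for every $T\ge1$ there is $\varepsilon>0$ such that $\log N(K_n,T)=O(d_n^{1-\varepsilon})$;
\item[(iii)] for every $T\ge1$ one has $\log N(K_n,T)=o(d_n)$.
\end{enumerate}
\end{introcor}

A conjecture of Fontaine and Mazur \cite{FM} predicts that (i) always holds. Corollary \ref{intro:dichotomy} shows that this prediction is equivalent to a statement about counting points.

Theorem \ref{intro:lie} is deduced from an explicit estimate in which no Lie group appears. Let $\fp$ be a prime of $K$ above $p$. For a finite Galois extension $M/K$, let $\delta_\fp(M)$ be the valuation of the different of $M/K$ at a prime above $\fp$, normalized so that $p$ has valuation $1$.

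\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $M/K$ be a Galois extension whose degree is a power of $p$. For every number field $F\supseteq M$ and every $T\ge1$,
\[
\log N(F,T)\le 56\,T\,[F:\Q]\,\exp\Bigl(-\frac{\delta_\fp(M)}{10^6\,T\,[K:\Q]}\Bigr).
\]
\end{introthm}

Nothing is assumed about the extension $F/M$. For example, the presence of a primitive $p^n$-th root of unity in $F$ improves \eqref{eq:trivial} by a factor that is exponentially small in $n$. A large root discriminant alone does not give a saving of this kind (Remark \ref{rem:rd}).

We outline the proof of Theorem \ref{intro:main}. Call a set of embeddings of $F$ \emph{free} if no nonzero multilinear polynomial in the corresponding conjugates vanishes on all elements of height at most $T$. For a set $Y$ of embeddings, let $\kappa(Y)$ be the size of its largest free subset. There are three steps.
\begin{enumerate}
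\item[(1)] If $X$ is the set of all embeddings, then $\log N(F,T)=O(T\kappa(X))$. This follows from Liouville's inequality and the Sauer--Shelah lemma.
\item[(2)] Suppose that every embedding in a set $Z$ is congruent to embeddings in a subset $Y$, and that the valuations of the moduli add up to a large multiple of $T$. Then $\kappa(Z)+1\le 29(\kappa(Y)+1)$.
\item[(3)] Each time the different grows by a large multiple of $T$ along the tower, one can find such a subset $Y$ with $|Y|\le|Z|/60$.
\end{enumerate}
Since $29/60<1/2$, every application of (2) and (3) halves the bound for $\kappa(X)$.

Step (2) is the main one. It is a form of the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB} in which the divisibility comes from ramification, as in Silverman's lower bound for the height of a generator \cite{Silverman}. We replace each conjugate of a local generator of $\cO_F$ by a separate variable. The determinant becomes a polynomial which vanishes to high order on a grid indexed by $Y$. This allows many weak congruences to be added, without paying for the heights of the conjugates in $Y$.

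Our result has two limitations. First, it is a counting theorem, and it does not decide which $p$-adic Lie extensions have the Northcott property. Second, we do not claim that the exponent $1-c/T$ is optimal, and the true count in the layers $K_n$ may be much smaller. For general fields containing $K_n$, however, no more than a power of $d_n$ can be saved (Remark \ref{rem:power}).

\subsection*{Notation}
We fix a prime $p$, and all number fields lie in $\overline\Q\subset\C$. For a number field $E$ we write $\cO_E$ for its ring of integers, $G_E$ for its absolute Galois group, $\Delta_E$ for its discriminant, and $\rd E=|\Delta_E|^{1/[E:\Q]}$. The different of $E/E'$ is $\fD_{E/E'}$. A \emph{$p$-extension} is a finite Galois extension whose degree is a power of $p$. We put $[m]=\{1,\dots,m\}$.

In Sections \ref{sec:congruences}--\ref{sec:counting} we fix number fields $K\subseteq F\subseteq\Omega$ with $\Omega/\Q$ Galois, and a prime $\fp$ of $K$ above $p$. All embeddings take their values in $\Omega$. For a place $v$ of $\Omega$, the absolute value $|\cdot|_v$ extends a standard absolute value of $\Q$, and $n_v=[\Omega_v:\Q_v]/[\Omega:\Q]$. For $v\mid p$ we write $|z|_v=p^{-\ord_v z}$. The set of places of $\Omega$ above $\fp$ is denoted by $\cV$. The weight $n_v$ is constant on $\cV$, and
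\begin{equation}\label{eq:weight}
\sum_{v\in\cV}n_v=\frac{[K_\fp:\Q_p]}{[K:\Q]}\ge\frac1{[K:\Q]}.
\end{equation}
We set $\|z\|_v=\max(1,|z|_v)$ for finite $v$, and $\|z\|_v=(1+|z|_v^2)^{1/2}$ for infinite $v$. If $z\in\Omega$ has Weil height $h(z)\le T$, with $T\ge1$, then
\begin{equation}\label{eq:height}
\sum_v n_v\log\|z\|_v\le h(z)+\tfrac12\log2\le\tfrac32T.
\end{equation}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Congruences between conjugates}\label{sec:congruences}

Let $E\subseteq\Omega$ be a number field and let $v\mid p$ be a place of $\Omega$. For two distinct embeddings $\sigma,\tau$ of $E$, put
\[
c_v(\sigma,\tau)=\min_{a\in\cO_E}\ord_v(\sigma a-\tau a)\ \ge0 .
\]
We first collect some classical properties of these numbers. Part (d) below is one half of a lemma of Tate \cite[Ch.~IV, \S1]{Serre}.

\begin{lemma}\label{lem:generator}
Let $\sigma$ be an embedding of $E$, and let $\fq$ be the prime of $E$ induced by $v$ through $\sigma$. There is $\pi\in\cO_E$ with $E=\Q(\pi)$ such that:
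\begin{enumerate}
\item[(a)] $c_v(\sigma,\tau)=\ord_v(\sigma\pi-\tau\pi)$ for every embedding $\tau\ne\sigma$;
\item[(b)] every $\alpha\in E$ can be written as $A(\pi)/B(\pi)$, where $A,B\in\Z[t]$, $B(\pi)\neq0$, and $A(\pi),B(\pi)$ do not both lie in $\fq$.
\end{enumerate}
Moreover, let $E'$ be a subfield of $E$ and let $\sigma'=\sigma|_{E'}$. Then:
\begin{enumerate}
\item[(c)] $\displaystyle\sum_{\tau\ne\sigma,\ \tau|_{E'}=\sigma'}c_v(\sigma,\tau)=\ord_v\sigma(\fD_{E/E'})$;
\item[(d)] $\displaystyle\sum_{\tau|_{E'}=\tau'}c_v(\sigma,\tau)\ge c_v(\sigma',\tau')$ for every embedding $\tau'\ne\sigma'$ of $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two theorems of Dedekind (see \cite[Ch.~III, \S2]{Neukirch} and \cite[Ch.~III, \S6]{Serre}). If $\pi\in\cO_E$ generates $E$ over $E'$ and has minimal polynomial $f$, then $f'(\pi)\cO_E$ is the product of $\fD_{E/E'}$ and the conductor of $\cO_{E'}[\pi]$. Furthermore, $\fD_{E/E'}$ is generated by all these elements $f'(\pi)$. Applying this over $\Q$, we find an integral generator $\pi$ of $E$ and an element $u\in\cO_E\setminus\fq$ such that $u\cO_E\subseteq\Z[\pi]$.

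For $a\in\cO_E$ we have
\[
\sigma(u)(\sigma a-\tau a)=\bigl(\sigma(ua)-\tau(ua)\bigr)-(\sigma u-\tau u)\,\tau a .
\]
Both $u$ and $ua$ belong to $\Z[\pi]$, so the right-hand side is divisible by $\sigma\pi-\tau\pi$. Since $\ord_v\sigma(u)=0$, this proves (a). For (b), write $\alpha=a/b$ with $a,b\in\cO_E$ not both in $\fq$, and multiply $a$ and $b$ by $u$.

Let $f$ be the minimal polynomial of $\pi$ over $E'$. The conductor of $\cO_{E'}[\pi]$ contains $u$, so $f'(\pi)$ generates $\fD_{E/E'}$ at $\fq$. Now $\sigma(f'(\pi))$ is the product of the differences $\sigma\pi-\tau\pi$ over the embeddings $\tau\neq\sigma$ that extend $\sigma'$. Thus (c) follows from (a). Finally,
\[
\prod_{\tau|_{E'}=\tau'}(\sigma\pi-\tau\pi)=(\tau'f)(\sigma\pi)=(\tau'f-\sigma'f)(\sigma\pi),
\]
and every coefficient of $\tau'f-\sigma'f$ has valuation at least $c_v(\sigma',\tau')$. Together with (a), this gives (d).
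\end{proof}

For a Galois extension $M/K$ inside $\Omega$, the number $\delta_\fp(M)=\ord_v\fD_{M/K}$ does not depend on $v\in\cV$. Let $M'\subseteq M$ be another Galois extension of $K$. By Lemma \ref{lem:generator}(c) and the transitivity of the different, for all $\sigma\in\Gal(M/K)$ and $v\in\cV$,
\begin{equation}\label{eq:total}
\sum_{\tau\in\sigma\Gal(M/M'),\ \tau\ne\sigma}c_v(\sigma,\tau)=\delta_\fp(M)-\delta_\fp(M').
\end{equation}
The individual terms of this sum are bounded.

\begin{lemma}\label{lem:two}
Let $M/K$ be a $p$-extension inside $\Omega$, and let $v\in\cV$. If $K\subseteq M'\subset M$ and $[M:M']=p$, then $\ord_v\fD_{M/M'}\le2$. Moreover $c_v(\sigma,\tau)\le2$ for all distinct $\sigma,\tau\in\Gal(M/K)$.
\end{lemma}

\begin{proof}
Let $w$ be the valuation of $M$ below $v$ with value group $\Z$, and let $e\in\{1,p\}$ be its ramification index over $M'$. Then $w(\fD_{M/M'})\le e-1+w(e)$ by \cite[Ch.~III, \S6]{Serre}. Dividing by $w(p)\ge e$ gives the first assertion.

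Put $\gamma=\tau\sigma^{-1}$, and let $\gamma_1$ be a power of $\gamma$ of order $p$. Then $c_v(\sigma,\tau)=c_v(1,\gamma)\le c_v(1,\gamma_1)$. By Lemma \ref{lem:generator}(c), the last number is at most $\ord_v\fD_{M/M'}$, where $M'$ is the fixed field of $\gamma_1$.
\end{proof}

\begin{definition}
Let $Y\subseteq Z$ be sets of $K$-embeddings of $F$, and let $\Lambda>0$. We say that $Y$ is \emph{$\Lambda$-dense} in $Z$ if, for each $\sigma\in Z\setminus Y$, the inequality
\[
\sum_{\tau\in Y}c_v(\sigma,\tau)\ge\Lambda
\]
holds for at least half of the places $v\in\cV$.
\end{definition}

\begin{proposition}\label{prop:sparse}
Let $\Lambda\ge125$, and let $K=M_0\subseteq M_1\subseteq\dots\subseteq M_r\subseteq F$ be $p$-extensions of $K$ such that
\[
\delta_\fp(M_j)-\delta_\fp(M_{j-1})\ge2000\Lambda\qquad(1\le j\le r).
\]
Let $Y_0$ be the set of all $K$-embeddings of $F$. There are sets $Y_0\supseteq Y_1\supseteq\dots\supseteq Y_r$ such that $Y_j$ is $\Lambda$-dense in $Y_{j-1}$ and $1\le|Y_j|\le60^{-j}[F:K]$.
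\end{proposition}

\begin{proof}
We construct $Y_j$ by induction, as the inverse image of a subset $S_j$ of $\Gal(M_j/K)$ under restriction. Suppose that $S_{j-1}$ is given, and let $Z$ be its inverse image in $\Gal(M_j/K)$. It is a union of cosets of $\Gamma=\Gal(M_j/M_{j-1})$. Form a random subset $R$ of $Z$ by keeping each element independently with probability $1/120$. For $\sigma\in Z$ and $v\in\cV$, put
\[
W_v(\sigma)=\sum_{\tau\in R\cap\sigma\Gamma,\ \tau\ne\sigma}c_v(\sigma,\tau).
\]
By \eqref{eq:total}, the mean $\mu$ of $W_v(\sigma)$ satisfies $\mu\ge16\Lambda\ge2000$. By Lemma \ref{lem:two}, its variance is at most $2\mu$. Chebyshev's inequality gives
\[
\Pr\bigl(W_v(\sigma)<\Lambda\bigr)\le\Pr\bigl(W_v(\sigma)<\mu/2\bigr)\le 8/\mu\le1/240.
\]
Call $\sigma$ \emph{bad} if $W_v(\sigma)<\Lambda$ for more than half of the $v\in\cV$. By Markov's inequality, this has probability at most $1/120$. Let $S_j$ be the union of $R$ and the set of bad elements. Its expected size is at most $|Z|/60$, so we may fix $R$ such that $|S_j|\le|Z|/60$. The set $S_j$ is not empty, because every element is bad when $R$ is empty. Hence $1\le|Y_j|\le|Y_{j-1}|/60$.

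Let $\sigma\in Y_{j-1}\setminus Y_j$. Its restriction $\sigma'$ to $M_j$ lies in $Z\setminus S_j$, so it is not bad. By Lemma \ref{lem:generator}(d),
\[
\sum_{\tau\in Y_j}c_v(\sigma,\tau)\ge\sum_{\tau'\in S_j}c_v(\sigma',\tau')\ge W_v(\sigma'),
\]
and this is at least $\Lambda$ for at least half of the $v\in\cV$.
\end{proof}

\section{Free sequences of embeddings}\label{sec:free}

Fix $T\ge1$. Let $\Sigma=\{\alpha\in F: h(\alpha)\le T\}$, and let $X$ be the set of all embeddings of $F$. Consider a sequence $(\sigma_1,\dots,\sigma_m)$ of elements of $X$, with repetitions allowed. Each subset $J\subseteq[m]$ defines a function
\[
x_J\colon\Sigma\to\Omega,\qquad x_J(\alpha)=\prod_{a\in J}\sigma_a(\alpha).
\]
The \emph{rank} of the sequence is the dimension of the $\Omega$-vector space spanned by these $2^m$ functions.

\begin{definition}
A sequence of length $m$ is \emph{free} if its rank is $2^m$. For $Y\subseteq X$, we denote by $\kappa(Y)$ the largest length of a free sequence with terms in $Y$.
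\end{definition}

The terms of a free sequence are distinct, its subsequences are free, and so are its images under $\Gal(\Omega/\Q)$. Therefore, for $Y,Y'\subseteq X$ and $\gamma\in\Gal(\Omega/\Q)$,
\begin{equation}\label{eq:kappa}
\kappa(Y)\le|Y|,\qquad\kappa(Y\cup Y')\le\kappa(Y)+\kappa(Y'),\qquad\kappa(\gamma Y)=\kappa(Y).
\end{equation}

We recall the Sauer--Shelah lemma \cite{Sauer,Shelah}. Let $\mathcal F$ be a family of subsets of $[m]$. Suppose that every $S\subseteq[m]$ with $k+1$ elements has a subset which is not of the form $J\cap S$ with $J\in\mathcal F$. Then $|\mathcal F|\le\sum_{s\le k}\binom ms$. The next lemma uses the known link between this statement and standard monomials \cite{ARS}.

\begin{lemma}\label{lem:rank}
Let $0<z\le1$. A sequence of length $m$ with terms in $Y$ has rank at most $z^{-\kappa(Y)}(1+z)^m$.
\end{lemma}

\begin{proof}
Order the subsets $J$ of $[m]$ by the value of $\sum_{a\in J}2^a$. Call $J$ \emph{standard} if $x_J$ is not a linear combination of the $x_{J'}$ with $J'$ smaller than $J$. The rank is the number of standard subsets.

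Let $S\subseteq[m]$ have $\kappa(Y)+1$ elements. The subsequence indexed by $S$ is not free. So there is $J_0\subseteq S$ such that $x_{J_0}$ is a linear combination of functions $x_{J'}$, with $J'\subseteq S$ smaller than $J_0$. Multiplying this relation by $x_{J_1}$, where $J_1\cap S=\emptyset$, shows that $J_0\cup J_1$ is not standard. Thus no standard $J$ satisfies $J\cap S=J_0$. By the Sauer--Shelah lemma, the rank is at most
\[
\sum_{s\le\kappa(Y)}\binom ms\le z^{-\kappa(Y)}(1+z)^m.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:count}
One has $\log N(F,T)\le14\,T\kappa(X)+2$.
\end{proposition}

\begin{proof}
Put $N=|\Sigma|$. For $\sigma\in X$ and $\alpha\in\Sigma$, let $u_\sigma(\alpha)\in\C^2$ be the vector $(1,\sigma\alpha)$ divided by its Euclidean norm. For distinct $\alpha,\beta\in\Sigma$ we have
\[
|\langle u_\sigma(\alpha),u_\sigma(\beta)\rangle|^2=1-s_\sigma,\qquad s_\sigma=\frac{|\sigma\alpha-\sigma\beta|^2}{(1+|\sigma\alpha|^2)(1+|\sigma\beta|^2)}.
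\]
At finite places $|\alpha-\beta|_v\le\|\alpha\|_v\|\beta\|_v$. Hence the product formula and \eqref{eq:height} give
\[
\frac1{|X|}\sum_{\sigma\in X}\log s_\sigma\ \ge\ 2\sum_vn_v\log\frac{|\alpha-\beta|_v}{\|\alpha\|_v\|\beta\|_v}\ \ge\ -6T.
\]
By the inequality of the arithmetic and geometric means, the average of the $s_\sigma$ is at least $\eta=e^{-6T}$.

Let $m=\lceil\eta^{-1}\log N\rceil$, and choose $\sigma_1,\dots,\sigma_m$ independently and uniformly in $X$. Let $G$ be the Gram matrix of the $N$ unit vectors $u_{\sigma_1}(\alpha)\otimes\dots\otimes u_{\sigma_m}(\alpha)$. The squared modulus of an off-diagonal entry has expectation at most $(1-\eta)^m\le1/N$. So for some choice of the sequence we have $\tr(G^2)\le2N$, while $\tr G=N$. The Cauchy--Schwarz inequality, applied to the eigenvalues, shows that $G$ has rank at least $N/2$.

The rank of $G$ is the rank of the sequence. Lemma \ref{lem:rank} with $z=\eta/2$ now yields
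\[
\log N-\log2\le(6T+\log2)\,\kappa(X)+\tfrac12\log N+\tfrac12\eta,
\]
and the proposition follows.
\end{proof}

\section{Counting in fields with a large different}\label{sec:counting}

We keep the notation of Section \ref{sec:free}. We need the Combinatorial Nullstellensatz with multiplicities, due to Ball and Serra \cite{BS}. We include its proof, because the integrality of the coefficients matters here.

\begin{lemma}\label{lem:grid}
Let $f_1,\dots,f_u\in\cO_\Omega[t]$ be nonconstant monic polynomials whose roots are simple and lie in $\Omega$. Suppose that $P\in\cO_\Omega[t_1,\dots,t_u]$ vanishes to order at least $s$ at each point of the grid $f_1(t_1)=\dots=f_u(t_u)=0$. Then $P$ lies in the ideal $(f_1(t_1),\dots,f_u(t_u))^s$ of $\cO_\Omega[t_1,\dots,t_u]$.
\end{lemma}

\begin{proof}
We may assume that $P\ne0$. Repeated division by the monic polynomials $f_a$ gives
\[
P=\sum_{e\in\Z_{\ge0}^u}P_e\prod_af_a(t_a)^{e_a},\qquad P_e\in\cO_\Omega[t_1,\dots,t_u],\quad\deg_{t_a}P_e<\deg f_a .
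\]
Let $s_0$ be the least value of $|e|=\sum_a e_a$ for which $P_e\ne0$. By the bounds on its degrees, a nonzero $P_e$ with $|e|=s_0$ takes a nonzero value at some point $\xi$ of the grid. The part of degree $s_0$ in the Taylor expansion of $P$ at $\xi$ is
\[
\sum_{|e|=s_0}P_e(\xi)\prod_a\bigl(f_a'(\xi_a)(t_a-\xi_a)\bigr)^{e_a},
\]
which is not zero. Hence $s_0\ge s$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\Lambda=125\,T\,[K:\Q]$, and let $Y\subseteq Z$ be sets of $K$-embeddings of $F$. If $Y$ is $\Lambda$-dense in $Z$, then
\[
\kappa(Z)+1\le29\,(\kappa(Y)+1).
\]
\end{proposition}

\begin{proof}
Put $k=\kappa(Y)$ and $m=\kappa(Z\setminus Y)$. By \eqref{eq:kappa}, it suffices to prove that $m\le28(k+1)$. We may assume that $m>14(k+1)$. In particular $Z\neq Y$, so $Y$ is not empty.

\smallskip\noindent\emph{The determinant.}
Let $(\sigma_1,\dots,\sigma_m)$ be a free sequence in $Z\setminus Y$, and let $R=2^m$. There are $\alpha_1,\dots,\alpha_R\in\Sigma$ such that
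\[
D=\det\bigl(x_J(\alpha_i)\bigr)_{i\in[R],\,J\subseteq[m]}\ne0 .
\]
For every place $v$ of $\Omega$, set
\[
D_v=|D|_v\prod_{i=1}^R\prod_{a=1}^m\|\sigma_a\alpha_i\|_v^{-1}.
\]
The $i$-th row of the matrix has norm $\prod_a\|\sigma_a\alpha_i\|_v$, for the Euclidean norm if $v$ is infinite and for the maximum norm if $v$ is finite. Hadamard's inequality, the product formula and \eqref{eq:height} therefore give
\begin{equation}\label{eq:global}
D_v\le1\ \text{ for all $v$},\qquad-\sum_vn_v\log D_v\le\tfrac32\,TmR .
\end{equation}

Now fix $v\in\cV$, and put
\[
S=\Bigl\{a\in[m]:\sum_{\tau\in Y}c_v(\sigma_a,\tau)\ge\Lambda\Bigr\},\qquad u=u_v=|S|.
\]
We claim that
\begin{equation}\label{eq:local}
-\log D_v\ge\frac R2\Bigl(\frac{u_v}7-k-1\Bigr)\Lambda\log p .
\end{equation}
Let $s=\lfloor u/7\rfloor-k-1$. If $s<0$, the right-hand side of \eqref{eq:local} is negative and there is nothing to prove. So assume that $s\ge0$.

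\smallskip\noindent\emph{The determinant as a value of a polynomial.}
For each $a\in[m]$, let $\pi_a$ be the generator of $F$ that Lemma \ref{lem:generator} attaches to $\sigma_a$ and $v$. Write $\alpha_i=A_{ia}(\pi_a)/B_{ia}(\pi_a)$ as in part (b) of that lemma. The larger of $|A_{ia}(\sigma_a\pi_a)|_v$ and $|B_{ia}(\sigma_a\pi_a)|_v$ equals $1$, so that
\[
|B_{ia}(\sigma_a\pi_a)|_v=\|\sigma_a\alpha_i\|_v^{-1}.
\]
Let $t_a$ be an indeterminate for $a\in S$, and let $t_a=\sigma_a\pi_a$ for $a\notin S$. Consider
\[
P=\det\Bigl(\prod_{a\in J}A_{ia}(t_a)\prod_{a\in[m]\setminus J}B_{ia}(t_a)\Bigr)_{i\in[R],\,J\subseteq[m]}\ \in\ \cO_\Omega[t_a:a\in S].
\]
Its value at the point $\theta=(\sigma_a\pi_a)_{a\in S}$ is $D\prod_{i,a}B_{ia}(\sigma_a\pi_a)$. Hence
\begin{equation}\label{eq:value}
|P(\theta)|_v=D_v .
\end{equation}

\smallskip\noindent\emph{Vanishing on a grid.}
Choose any $\tau_a\in Y$ for $a\in S$, and let $\xi=(\tau_a\pi_a)_{a\in S}$. We show that $P$ vanishes at $\xi$ to order at least $(s+1)R/2$.

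Expand each column of the matrix defining $P$ in powers of $z_a=t_a-\tau_a\pi_a$, for $a\in S$. The coefficient of $z^e$ in the column $J$ is a vector $C_{J,e}\in\Omega^R$. Let $W$ be the span of all the $C_{J,e}$ with $|e|\le s$.

To bound $\dim W$, fix $e$ and let $S'=\{a\in S:e_a=0\}$, so that $|S'|\ge u-s$. Fix also the set $J\setminus S'$, for which there are at most $2^{m-u+s}$ choices. Since
\[
A_{ia}(\tau_a\pi_a)=B_{ia}(\tau_a\pi_a)\,\tau_a(\alpha_i),
\]
the $i$-th entry of $C_{J,e}$ has the form $\lambda_i\prod_{a\in J\cap S'}\tau_a(\alpha_i)$, where $\lambda_i$ does not depend on $J\cap S'$. As $J\cap S'$ varies, these vectors therefore span a space whose dimension is at most the rank of the sequence $(\tau_a)_{a\in S'}$. This sequence has its terms in $Y$, so by Lemma \ref{lem:rank} its rank is at most $8^k(9/8)^u$.

The number of exponents $e$ with $|e|\le s$ is $\binom{u+s}s\le8^s(9/8)^{u+s}$. Altogether,
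\[
\dim W\le8^s\Bigl(\frac98\Bigr)^{u+s}2^{m-u+s}\,8^k\Bigl(\frac98\Bigr)^u=R\cdot18^s\,8^k\Bigl(\frac{81}{128}\Bigr)^u .
\]
We have $2\cdot18^s8^k\le18^{s+k+1}\le18^{u/7}$ and $(128/81)^7>18$. Thus $\dim W\le R/2$.

Now expand $P$ by multilinearity in the columns. A nonzero term selects linearly independent vectors $C_{J,e(J)}$, one for each $J$. At most $R/2$ of them lie in $W$, so at least $R/2$ of the exponents satisfy $|e(J)|\ge s+1$. The term thus has degree at least $(s+1)R/2$ in the $z_a$, as asserted.

\smallskip\noindent\emph{Conclusion.}
For $a\in S$, let $f_a(t)=\prod_{\tau\in Y}(t-\tau\pi_a)$. Its roots are simple, because $\pi_a$ generates $F$. By Lemma \ref{lem:generator}(a) and the definition of $S$,
\[
\ord_vf_a(\sigma_a\pi_a)=\sum_{\tau\in Y}c_v(\sigma_a,\tau)\ge\Lambda .
\]
Lemma \ref{lem:grid} now gives $\ord_vP(\theta)\ge\Lambda(s+1)R/2$. In view of \eqref{eq:value} and of $s+1\ge u/7-k-1$, this proves \eqref{eq:local}.

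Since $Y$ is $\Lambda$-dense in $Z$, the average of $u_v$ over $v\in\cV$ is at least $m/2$. By \eqref{eq:weight},
\[
\Lambda\log p\sum_{v\in\cV}n_v\ge125\,T\log2\ge84\,T .
\]
We multiply \eqref{eq:local} by $n_v$, sum over $\cV$, and compare with \eqref{eq:global}. This gives
\[
42\Bigl(\frac m{14}-k-1\Bigr)\le\frac32\,m,
\]
that is, $m\le28(k+1)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a number field, $\fp$ a prime of $K$ above $p$, and $M/K$ a $p$-extension. For every number field $F\supseteq M$ and every $T\ge1$,
\[
\log N(F,T)\le 56\,T\,[F:\Q]\,\exp\Bigl(-\frac{\delta_\fp(M)}{10^6\,T\,[K:\Q]}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\Lambda=125\,T[K:\Q]$, $B=2000\Lambda$ and $r=\lfloor\delta_\fp(M)/(2B)\rfloor$. Since $\Gal(M/K)$ is a $p$-group, there is a chain of Galois extensions of $K$, going from $K$ to $M$, in which every step has degree $p$. By Lemma \ref{lem:two}, $\delta_\fp$ increases by at most $2$ at each step. For $0\le j\le r$, let $M_j$ be the first field of the chain with $\delta_\fp(M_j)\ge2Bj$. Then $M_0=K$, and
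\[
\delta_\fp(M_j)-\delta_\fp(M_{j-1})\ge2B-2\ge B\qquad(1\le j\le r).
\]
Let $Y_0\supseteq\dots\supseteq Y_r$ be the sets given by Proposition \ref{prop:sparse}. We apply Proposition \ref{prop:key} $r$ times, and use that $\kappa(Y_r)+1\le2|Y_r|$. This gives
\[
\kappa(Y_0)+1\le29^r\cdot2\,|Y_r|\le2^{1-r}[F:K].
\]
The set $X$ is the union of $[K:\Q]$ translates of $Y_0$ under $\Gal(\Omega/\Q)$. So $\kappa(X)\le[K:\Q]\,\kappa(Y_0)$ by \eqref{eq:kappa}, and Proposition \ref{prop:count} yields
\[
\log N(F,T)\le14\,T\,[K:\Q]\,(\kappa(Y_0)+1)\le28\,T\,2^{-r}[F:\Q].
\]
Finally $2^{-r}\le2\exp(-\delta_\fp(M)/(4B))$, and $4B=10^6\,T[K:\Q]$.
\end{proof}

\section{Towers cut out by Galois representations}\label{sec:lie}

Let $K$ be a number field and $\rho\colon G_K\to\GL_g(\Z_p)$ a continuous representation. As before, $K_n$ is the fixed field of the kernel of $\rho$ modulo $p^n$, and $d_n=[K_n:\Q]$. For $n\ge2$, the extension $K_n/K_2$ is a $p$-extension, and for all $n\ge1$,
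\begin{equation}\label{eq:degree}
d_n\le[K:\Q]\,p^{g^2n}.
\end{equation}

\begin{theorem}\label{thm:lie}
Assume that some inertia group above $p$ has infinite image under $\rho$. There are constants $C,c>0$, depending only on $\rho$, such that
\[
\log N(F,T)\le C\,T\,[F:\Q]\,d_n^{-c/T}
\]
for all $n\ge1$, all $T\ge1$ and all number fields $F\supseteq K_n$.
\end{theorem}

\begin{proof}
Suppose that $n\ge2$. By Proposition \ref{prop:different}, there are a prime $\fp$ of $K_2$ above $p$ and a constant $b$ such that $\delta_\fp(K_n)\ge n/2-b$, the different being taken over $K_2$. Theorem \ref{thm:main}, applied to $K_n/K_2$, gives
\[
\log N(F,T)\le56\,T\,[F:\Q]\exp\Bigl(-\frac{n/2-b}{10^6\,T\,d_2}\Bigr).
\]
By \eqref{eq:degree}, $n\ge(\log d_n-\log[K:\Q])/(g^2\log p)$. Since $T\ge1$, the result follows with $c=(2\cdot10^6\,d_2\,g^2\log p)^{-1}$ and a suitable $C$. For $n=1$, we apply Theorem \ref{thm:main} with $M=K$ and enlarge $C$.
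\end{proof}

Theorem \ref{intro:lie} is the case $F=K_n$. It extends at once to other heights.

\begin{corollary}\label{cor:varieties}
Let $\rho$ be as in Theorem \ref{thm:lie}. Let $V$ be a projective variety over $K$, and let $h_V$ be a height attached to an ample line bundle. There are constants $C',c'>0$ such that, for all $n\ge1$ and $T\ge1$,
\[
\#\{x\in V(K_n):h_V(x)\le T\}\le\exp\bigl(C'\,T\,d_n^{\,1-c'/T}\bigr).
\]
\end{corollary}

\begin{proof}
A power of the line bundle embeds $V$ in some $\mathbb P^\ell$. There is $a\ge1$ such that, for $T\ge 1$, the points with $h_V(x)\le T$ have projective height at most $aT$. After division by a nonzero coordinate, each coordinate of such a point has height at most $aT$. The number of these points is therefore at most $(\ell+1)N(K_n,aT)^\ell$.
\end{proof}

For the converse of Theorem \ref{thm:lie} we need the classical lower bound \eqref{eq:minkowski}.

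\begin{lemma}\label{lem:minkowski}
If $F$ has degree $d$, then $\log N(F,T)\ge(T-\frac12\log\rd F)\,d$.
\end{lemma}

\begin{proof}
Let $(r_1,r_2)$ be the signature of $F$. In $\mathbb R^{r_1}\times\C^{r_2}$, the lattice $\cO_F$ has covolume $2^{-r_2}|\Delta_F|^{1/2}$. The set on which all coordinates have modulus at most $e^T/2$ has volume $(\pi/4)^{r_2}e^{Td}$. By averaging, some translate of this set contains at least $e^{Td}|\Delta_F|^{-1/2}$ lattice points. Subtracting one of them from all of them, we obtain as many integers whose conjugates have modulus at most $e^T$. These have height at most $T$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Assume that $\rho$ has infinite image and is ramified at finitely many primes. Then the conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Corollary \ref{intro:dichotomy} are equivalent. If they fail, there is $T$ such that $\log N(K_n,T)\ge d_n$ for all $n$.
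\end{corollary}

\begin{proof}
Theorem \ref{thm:lie} shows that (i) implies (ii). Since $d_n\to\infty$, (ii) implies (iii). Suppose that (i) fails. The kernel of $\GL_g(\Z_p)\to\GL_g(\Z/p^2\Z)$ is a torsion-free pro-$p$ group. So for $n\ge2$ the extension $K_n/K_2$ is unramified above $p$ and tamely ramified elsewhere. Hence $\rd K_n\le\rd K_2\cdot\prod\ell$, where $\ell$ runs over the rational primes below those at which $\rho$ ramifies. By Lemma \ref{lem:minkowski}, there is $T$ such that $\log N(K_n,T)\ge d_n$ for all $n$. In particular (iii) fails.
\end{proof}

\section{Examples and limits of the estimate}

\subsection{Some towers to which the theorem applies}

\begin{example}
Take for $\rho$ the cyclotomic character of $G_\Q$. Theorem \ref{thm:lie} gives constants $C,c>0$, depending only on $p$, with the following property. Every number field of degree $d$ that contains a primitive $p^n$-th root of unity has at most $\exp(CTd\,p^{-cn/T})$ elements of height at most $T$.
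\end{example}

\begin{example}
The layers of a $\Z_p$-extension of $K$ are the fields $K_n$ for a unipotent representation of dimension $2$. Such an extension is unramified outside $p$, and the Hilbert class field of $K$ has finite degree. So some inertia group above $p$ is nontrivial, hence infinite, and Theorem \ref{thm:lie} applies.
\end{example}

\begin{example}
A representation with finite inertia at a prime above $p$ has only the Hodge--Tate weight $0$ at that prime. Theorem \ref{thm:lie} therefore applies whenever $\rho$ is Hodge--Tate with a nonzero weight. This covers the Tate module of a nonzero abelian variety $A$, for which $K_n=K(A[p^n])$, with no condition on the reduction of $A$ or on the global image. It also covers the representation attached to a newform of weight at least $2$, and its adjoint, after restriction of scalars to $\Q_p$. In each case, Corollary \ref{cor:varieties} bounds the number of $K_n$-points of bounded N\'eron--Tate height on any abelian variety over $K$.
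\end{example}

\subsection{Lower bounds}
By the theorem of Golod and Shafarevich \cite{GS}, there are number fields $F_0$ of arbitrarily large degree with one and the same root discriminant $R_0$. In the next two remarks we fix $T\ge1+\frac12\log R_0$, so that $\log N(F_0,T)\ge[F_0:\Q]$ by Lemma \ref{lem:minkowski}.

\begin{remark}\label{rem:power}
For $F=K_nF_0$ we have $\log N(F,T)\ge[F:\Q]\,d_n^{-1}$. So the factor $d_n^{-c/T}$ in Theorem \ref{thm:lie} cannot be replaced by one that decays faster than a power of $d_n$.
\end{remark}

\begin{remark}\label{rem:rd}
Let $q$ be a prime with $2^m<q<2^{m+1}$, and let $F=F_0(q^{1/m})$. The element adjoined has height at most $2\log2$, and $\rd F\ge q^{1-1/m}\ge2^{m-1}$. Yet $\log N(F,T)\ge[F:\Q]/m$. Thus one cannot save a power of the root discriminant in \eqref{eq:trivial} for general fields. The proof of Theorem \ref{thm:main} relies on the different being accumulated over many steps of a tower.
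\end{remark}

\begin{remark}
Theorem \ref{intro:lie} gives $\log N(K_n,T)=o(Td_n)$ whenever $T=o(\log d_n)$. Suppose that $\rho$ is finitely ramified. The bound for the different used in Lemma \ref{lem:two} then shows that $\log\rd K_n\le C_0\log d_n$, for a constant $C_0$ and all large $n$. By Lemma \ref{lem:minkowski}, $\log N(K_n,T)\ge Td_n/2$ as soon as $T\ge C_0\log d_n$. So the range of heights in which we obtain a saving has the largest possible order of magnitude.
\end{remark}

\appendix

\section{Sen's theorem and the growth of the different}

Let $k$ be a complete discretely valued field of characteristic $0$, with perfect residue field of characteristic $p$ and absolute ramification index $e$. If $\Gamma$ is the group of a totally ramified Galois extension of $k$, we write $\Gamma^u$ for its ramification groups in the upper numbering, with $\Gamma^u=\Gamma$ for $u\le0$. They are compatible with quotients \cite[Ch.~IV, \S3]{Serre}. For a finite extension $k'/k$ of this kind, Hilbert's formula for the different \cite[Ch.~IV, \S1]{Serre} reads, in the upper numbering,
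\begin{equation}\label{eq:hilbert}
e\cdot\ord\fD_{k'/k}=\int_{-1}^\infty\Bigl(1-\frac1{|\Gamma^u|}\Bigr)\,du,
\end{equation}
where $\ord p=1$. We refer to \cite{DDMS} for uniform pro-$p$ groups. Every $p$-adic Lie group has an open uniform subgroup.

\begin{theorem}[Sen \cite{Sen}]\label{thm:sen}
Let $I$ be the group of a totally ramified Galois extension of $k$. Assume that $I$ is a $p$-adic Lie group of positive dimension, and let $I_0$ be an open uniform subgroup. There is a constant $b_0$ such that
\[
I^{\,je+b_0}\subseteq\{\gamma^{p^j}:\gamma\in I_0\}\subseteq I^{\,je-b_0}\qquad\text{for all $j\ge0$.}
\]
\end{theorem}

References for the case of an infinite residue field are given in \cite[Appendix A]{CT}. The following consequence is well known.

\begin{proposition}\label{prop:different}
Let $\rho$ be as in Theorem \ref{thm:lie}. There are a prime $\fp$ of $K_2$ above $p$ and a constant $b$ such that, for all $n\ge2$, the different of $K_n/K_2$ satisfies $\delta_\fp(K_n)\ge n/2-b$.
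\end{proposition}

\begin{proof}
Let $U_n$ be the kernel of reduction modulo $p^n$ on $\GL_g(\Z_p)$. Choose a prime $\fp$ of $K_2$ above $p$ at which the image $I\subseteq U_2$ of an inertia group is infinite. Then $I$ is a $p$-adic Lie group of positive dimension. It is the group of a totally ramified extension of $k$, the completion of the maximal unramified extension of $(K_2)_\fp$. The number $\delta_\fp(K_n)$ is the valuation of the different of the subextension with group $\Gamma_n=I/(I\cap U_n)$.

Let $I_0$ and $b_0$ be as in Theorem \ref{thm:sen}. Choose $\gamma\ne1$ in $I_0$, and let $a\ge2$ be such that $\gamma\in U_a\setminus U_{a+1}$. By the binomial formula, $\gamma^{p^j}\in U_{a+j}\setminus U_{a+j+1}$ for all $j\ge0$. For $n>a$, take $j=n-a-1$. Then $\gamma^{p^j}$ has nontrivial image in $\Gamma_n$, so Theorem \ref{thm:sen} shows that $\Gamma_n^u\ne\{1\}$ for $u\le je-b_0$. By \eqref{eq:hilbert},
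\[
e\,\delta_\fp(K_n)\ge\tfrac12\bigl((n-a-1)e-b_0\bigr).
\]
This is the required bound for $n>a$. The remaining values of $n$ are covered by enlarging $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Unit} N.~Alon, T.~F.~Bloom, W.~T.~Gowers, D.~Litt, W.~Sawin, A.~Shankar, J.~Tsimerman, V.~Wang and M.~M.~Wood, \emph{Remarks on the disproof of the unit distance conjecture}, preprint, 2026.

\bibitem{AD} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{ARS} R.~P.~Anstee, L.~R\'onyai and A.~Sali, \emph{Shattering news}, Graphs Combin. \textbf{18} (2002), 59--73.

\bibitem{BS} S.~Ball and O.~Serra, \emph{Punctured combinatorial Nullstellens\"atze}, Combinatorica \textbf{29} (2009), 511--522.

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

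\bibitem{BZ} E.~Bombieri and U.~Zannier, \emph{A note on heights in certain infinite extensions of $\Q$}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem{CT} A.~Conti and L.~Terracini, \emph{Bogomolov property for Galois representations with big local image}, arXiv preprint, 2025.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FM} J.-M.~Fontaine and B.~Mazur, \emph{Geometric Galois representations}, in: Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995, 41--78.

\bibitem{GS} E.~S.~Golod and I.~R.~Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{Habegger} P.~Habegger, \emph{Small height and infinite nonabelian extensions}, Duke Math. J. \textbf{162} (2013), 2027--2076.

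\bibitem{HY} P.~Harris and J.~Yin, \emph{Counting algebraic integers of bounded height in cyclotomic fields}, arXiv:2606.15374, 2026.

\bibitem{HB} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem{LM} T.~Loher and D.~Masser, \emph{Uniformly counting points of bounded height}, Acta Arith. \textbf{113} (2004), 277--297.

\bibitem{Neukirch} J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{Sauer} N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Schanuel} S.~H.~Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem{Schmidt} W.~M.~Schmidt, \emph{Northcott's theorem on heights I. A general estimate}, Monatsh. Math. \textbf{115} (1993), 169--181.

\bibitem{Sen} S.~Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent. Math. \textbf{17} (1972), 44--50.

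\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Shelah} S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\bibitem{Silverman} J.~H.~Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\end{thebibliography}

\end{document}
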